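\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}

\title[Stability of nondegenerate singularities]
{Stability of nondegenerate cylindrical singularities\\ by approximation with hyperboloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun and Xue, and Choi, Daskalopoulos and Sesum, have shown that a nondegenerate cylindrical singularity of mean curvature flow survives $C^2$-small perturbations of the initial hypersurface. We give a short proof, for all dimensions and all cylinders. We compare the flow with explicit hyperboloids in a polynomially weighted sup norm, and show that the approximation improves from each scale to the next. The proof rests on one barrier, Taylor's theorem for the heat equation, and completing the square.
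\end{abstract}

\maketitle

\section{Introduction}

Hypersurfaces $\bM_t\subset\R^{n+1}$ move by mean curvature flow (MCF) if their normal velocity is their mean curvature vector. Among the singularities modeled by shrinking cylinders, the nondegenerate ones play the role of Morse critical points: they are isolated, and the flow performs a surgery as it passes through them \cite{SWX}. They were introduced by Angenent--Vel\'azquez \cite{AV} under rotational symmetry and by Sun--Xue \cite{SX1} in general. This paper gives a short proof that they are stable.

We begin with the definition. Fix $1\le k<n$, put $m=n-k$ and $\varrho=\sqrt{2m}$, and write
\[
x=(z,y)\in\R^{m+1}\times\R^k,\qquad \jx=(1+|x|^2)^{1/2}.
\]
Let $\cC_{n,k}=\{|z|=\varrho\}$, and let $\cC_t=\{|z|^2=2m|t|\}$, $t<0$, be the shrinking cylinder.

\begin{definition}\label{DefND}
A flow has a \emph{nondegenerate singularity modeled by $\cC_{n,k}$} at $(x_*,t_*)$ if the following holds after a fixed rotation. The rescaled flow $M_\tau=e^{\tau/2}(\bM_{t_*-e^{-\tau}}-x_*)$ converges to $\cC_{n,k}$ locally smoothly with multiplicity one, and its graph function $u=|z|-\varrho$ satisfies $\tau u\to\frac{\varrho}{4}(|y|^2-2k)$ locally uniformly. The last condition is equivalent to
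\begin{equation}\label{EqND}
\sup_{M_\tau\cap B_R}\Big||z|^2-2m-\frac m\tau(|y|^2-2k)\Big|=o(\tau^{-1})\quad\text{for every }R.
\end{equation}
\end{definition}

This is the notion used in \cite{SX1,SX2,CDS}. Indeed, the normal form theorem \cite[Theorem 1.2 and Corollary 1.4]{SX1} says that at any cylindrical singularity, in suitable coordinates, $\tau u$ converges locally uniformly to $\frac\varrho4\sum_{i\in\mathcal I}(y_i^2-2)$ for some $\mathcal I\subset\{1,\dots,k\}$. Nondegenerate means that $\mathcal I$ contains every index. We make no other use of the normal form theorem.

Our main result is the stability theorem of Sun--Xue \cite[Theorem 1.3]{SX2}.

\begin{theorem}[Stability]\label{ThmStability}
Let $\{\bM_t\}_{t\in[-1,0)}$ be an MCF of closed embedded hypersurfaces in $\R^{n+1}$ with a nondegenerate singularity modeled by $\cC_{n,k}$ at $(0,0)$, and let $U$ be a spacetime neighborhood of $(0,0)$. There is $\eps_0>0$ such that, whenever $\|f\|_{C^2(\bM_{-1})}\le\eps_0$, the flow starting from $\{x+f(x)\mathbf n(x):x\in\bM_{-1}\}$ has a nondegenerate singularity modeled by $\cC_{n,k}$ in $U$.
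\end{theorem}

The original flow may have other singular points at time $0$, and a perturbation may make one of them occur first. The perturbed flow must then be continued weakly. We prove the theorem for \emph{every} unit-regular Brakke flow that extends the classical solution.

Theorem \ref{ThmStability} follows from a quantitative criterion. We say that a flow is \emph{single-sheeted} if its area measures $\mu_t$ satisfy
\begin{equation}\label{EqSheet}
\frac12\le\frac{\mu_t(B_{2\varrho})}{\mathcal H^n(\cC_t\cap B_{2\varrho})}\le\frac32\qquad\text{for }-1\le t\le-\tfrac12 .
\end{equation}

\begin{theorem}[Criterion for a nondegenerate singularity]\label{ThmCriterion}
For every $\Lambda$ there are $\delta,N_0>0$ with the following property. Let $\{\bM_t\}_{t\ge-1}$ be a single-sheeted flow with area ratios at most $\Lambda$. Suppose that, for some $N\ge N_0$,
\begin{equation}\label{EqCriterion}
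\Big||z|^2-2m-\frac mN(|y|^2-2k)\Big|\le\frac\delta N\jx^5\qquad\text{on }\bM_{-1}.
\end{equation}
Then the flow has a nondegenerate singularity modeled by $\cC_{n,k}$ at a point of $B_1\times(-1,1)$.
\end{theorem}

Condition \eqref{EqCriterion} involves no derivatives. It is also local, since it holds automatically where $|x|\ge C(N/\delta)^{1/3}$.

Stability of neckpinches for initial data near a cylinder goes back to Gang--Sigal \cite{GS} and Gang--Knopf--Sigal \cite{GKS}, and Schulze--Sesum \cite{SS} showed that certain neckpinches persist as neckpinches. Sun--Xue \cite{SX2} prove Theorem \ref{ThmStability} with Gaussian Sobolev spaces, invariant cones, pseudolocality, Ornstein--Uhlenbeck regularization, and a centering map found by degree theory. Choi--Daskalopoulos--\v Se\v sum \cite{CDS} combine $L^2$ theory and barriers with a shooting argument, and also obtain uniqueness of the nearby singular point. A version with uniqueness is recorded in \cite{DHS}, where it is attributed to \cite{SWX}. Sz\'ekelyhidi \cite{Sz} proves quantitative normal forms which control the degeneracy of nearby singularities. We do not treat uniqueness, or the separate denseness theorem of \cite{SX2}.

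\subsection{Outline of the proof}

The non-decaying modes of the linearized rescaled flow are $1$, $z_\alpha$, $y_i$, $z_\alpha y_i$ and $y_iy_j-2\delta_{ij}$. All are polynomials of degree at most two. Adding a small combination of them to the \emph{equation} of the cylinder therefore gives a quadric. So we approximate the flow by quadrics $\{P=0\}$, and we estimate the restriction of $P$ to the flow instead of a graph function. This has three advantages.

First, the heat operator of $P$ along any MCF is given by a three-term identity, \eqref{EqIdentity}. It takes the place of the nonlinear graph equation and its projections.

Second, $P$ is defined on all of $\R^{n+1}$. One polynomial barrier controls it on the whole flow, whether or not the flow is graphical or smooth (Lemma \ref{LmBarrier}). No cutoff or graphical radius appears.

Third, the linear limit is the heat equation on the shrinking cylinder. The Taylor polynomial of its solution gives a better quadric at a smaller scale, and completing the square gives the new center, axis and scale (Proposition \ref{PropCentering}). No topological argument is needed.

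Iterating the last step produces the singular point and its asymptotics together.

Several ideas are borrowed. Recentering at every scale, and removing the modes $y_i$ by a translation along the axis, come from \cite{SX2}. The Riccati equation built into our model is the one in \cite{SX1}. Improvement of flatness by compactness follows Caffarelli \cite{Ca} and Savin \cite{Sa}. Polynomially weighted sup norms were used for blow-up in the semilinear heat equation by Bricmont--Kupiainen \cite{BK} and Merle--Zaag \cite{MZ}. Hyperboloids are classical barriers for neckpinches \cite[Chapter 3]{Ec}, and Lemma \ref{LmBarrier} plays the role of the $L^2$ non-concentration estimate in \cite{SWX}.

\subsection*{Organization of the paper}
Section \ref{SPre} collects facts on weak flows and the heat equation, and introduces the hyperboloids. Section \ref{SStability} proves both theorems. Appendix \ref{SApp} completes the square.

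\section{Preliminaries}\label{SPre}

Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $n$, while $C_r$ also depends on $r$. Matrices carry the operator norm. In sums and inequalities of symmetric matrices, a number $a$ stands for $aI$.

\subsection{Weak flows}

A \emph{flow} is a unit-regular integral $n$-dimensional Brakke flow $\{\mu_t\}_{t\ge-1}$ in $\R^{n+1}$, and $\bM_t=\spt\mu_t$. Unit-regular means that near each point of Gaussian density one, the flow is a smooth MCF of multiplicity one in a full spacetime neighborhood. The area ratios are the numbers $R^{-n}\mu_t(B_R(x))$. We use two standard facts.

\begin{itemize}
\item[(F1)] The classical MCF of a closed embedded hypersurface extends to a flow \cite{Il}, \cite[\S7]{Wh}. By the monotonicity formula \cite{Hu}, the area ratios of any extension are bounded in terms of those of the initial hypersurface.
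\item[(F2)] A sequence of flows with uniformly bounded area ratios has a subsequence converging to a flow, with $\mu^i_t\to\mu_t$ for each $t$. The convergence is smooth near every point with $t>-1$ at which the limit is smooth with multiplicity one \cite{Il}, \cite{Wh}, \cite[\S4]{SW}.
\end{itemize}

For a function $f(x,t)$ on spacetime and a unit vector $\nu=(\nu_z,\nu_y)$, set
\[
\nabla f=Df-\langle Df,\nu\rangle\nu,\qquad \square f=\partial_tf-\tr_{\nu^\perp}D^2f .
\]
These are functions of $(x,t,\nu)$. Along a smooth MCF with normal $\nu$, they are the intrinsic gradient and the heat operator $(\partial_t-\Delta_{\bM_t})f$. We need the following familiar form of the maximum principle.

\begin{lemma}\label{LmMP}
Let $f$ be smooth on $\R^{n+1}\times[-1,b]$, with $\{f\ge0\}$ compact. Suppose $\square f<0$ at every $(x,t,\nu)$ where $f=0$ and $\nabla f=0$. If $f\le0$ on $\bM_{-1}$, then $f\le0$ on $\bM_t$ for all $t\in[-1,b]$.
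\end{lemma}

\begin{proof}
By compactness, $\square f\le K(f+|\nabla f|^2)$ on $\{f\ge0\}\times S^n$ for some $K>0$. For $p=3+K\max f_+$, the function $\phi=f_+^p$ is $C^2$ and satisfies
\[
\square\phi=pf_+^{p-2}\big(f\,\square f-(p-1)|\nabla f|^2\big)\le pK\phi .
\]
Brakke's inequality and the first variation formula give
\[
\int\phi\,d\mu_t\le\int_{-1}^t\!\int\square\phi\,d\mu_s\,ds\le pK\int_{-1}^t\!\int\phi\,d\mu_s\,ds .
\]
By Gronwall's inequality, $\int\phi\,d\mu_t=0$.
\end{proof}

\begin{lemma}\label{LmSmooth}
Let $\bM^i$ be single-sheeted flows with area ratios at most $\Lambda$. Suppose that $|z|^2-2m|t|\to0$ on $\bM^i_t$, uniformly on compact subsets of $\R^{n+1}\times[-1,0)$. Then $\bM^i_t\to\cC_t$ smoothly, with multiplicity one, on compact subsets of $\R^{n+1}\times(-1,0)$.
\end{lemma}

\begin{proof}
Let $\mu_t$ be a subsequential limit as in (F2). For almost every $t<0$ it is an integral varifold with locally integrable mean curvature, supported in $\cC_t$. Testing the first variation with vector fields tangent to $\cC_t$ shows that its multiplicity lies in $W^{1,1}_{\rm loc}(\cC_t)$. The multiplicity is integer-valued and $\cC_t$ is connected, so it is a constant $\theta(t)$. By \eqref{EqSheet}, $\theta=1$ almost everywhere on $(-1,-\frac12)$.

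Let $t_1\le0$ be the largest time such that $\theta=1$ almost everywhere on $(-1,t_1)$. If $t_1<0$, the points of $\cC_{t_1}\times\{t_1\}$ have Gaussian density one. Unit regularity then gives $\theta=1$ slightly beyond $t_1$, a contradiction. So $t_1=0$, the limit is the smooth shrinking cylinder, and (F2) gives smooth convergence.
\end{proof}

\subsection{The heat equation on the shrinking cylinder}

Write $z=\sqrt{2m|t|}\,\omega$ with $\omega\in S^m$. The heat equation along $\cC_t$ is
\begin{equation}\label{EqHeat}
\partial_tv=\Delta_yv+\frac1{2m|t|}\Delta_\omega v .
\end{equation}
We approximate its solutions by polynomials of the form
\begin{equation}\label{EqPoly}
q(x)=\alpha+\langle\beta,z\rangle+\langle b,y\rangle+\langle Ey,z\rangle+\langle Sy,y\rangle,\qquad S=S^{\mathsf T}.
\end{equation}

\begin{lemma}\label{LmTaylor}
Let $v$ solve \eqref{EqHeat} for $t\in(-1,0)$, with $|v|\le|t|^{-5/4}\jx^5$. For each $r\in(0,\frac12]$ there is a polynomial \eqref{EqPoly}, with coefficients bounded by $C$, such that
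\[
|v(x,-r^2)-q(x)|\le Cr^{2+1/n}\langle x/r\rangle^3\qquad\text{on }\cC_{-r^2}\cap\{|y|\le1\}.
\]
\end{lemma}

\begin{proof}
By uniqueness of solutions with polynomial growth, for $t>-\frac12$ we have
\[
v(\cdot,t)=e^{(t+1/2)\Delta_y}\,e^{\ell\Delta_\omega}\,v(\cdot,-\tfrac12),\qquad \ell=\frac1{2m}\log\frac1{2|t|}.
\]
The first three eigenvalues of $-\Delta_\omega$ are $0$, $m$ and $2(m+1)$. On their eigenspaces $e^{\ell\Delta_\omega}$ acts by $1$, $(2|t|)^{1/2}$ and $(2|t|)^{1+1/m}$. Hence, for $|y|\le1$ and $-\frac14\le t<0$,
\[
v=v_0(y,t)+\langle v_1(y,t),z\rangle+O(|t|^{1+1/m}).
\]
Here $v_0$ and $v_1$ are obtained by applying $e^{(t+1/2)\Delta_y}$ to fixed functions bounded by $C\langle y\rangle^5$. They are therefore smooth up to $t=0$, with derivatives of order at most three bounded by $C$ on $\{|y|\le1\}\times[-\frac14,0]$. Taylor's theorem at $(0,0)$ gives
\begin{align*}
v_0(y,-r^2)&=\alpha+\langle b,y\rangle+\langle Sy,y\rangle+O\big((|y|+r)^3\big),\\
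v_1(y,-r^2)&=\beta+Ey+O\big((|y|+r)^2\big),
\end{align*}
where $\alpha=v_0(0,0)-r^2\partial_tv_0(0,0)$. Since $|z|=\varrho r$ on $\cC_{-r^2}$, the lemma follows.
\end{proof}

\subsection{The model hyperboloids}

For a positive definite symmetric $k\times k$ matrix $G$ and $t\in[-1,0)$, define
\begin{gather*}
A(t)=m\,(G-\log|t|)^{-1},\qquad c_G(t)=\int_t^0\big(2m-2\tr A(s)\big)\,ds,\\
P_G(x,t)=|z|^2-\langle A(t)y,y\rangle-c_G(t).
\end{gather*}
We abbreviate $P_G(x)=P_G(x,-1)$. One may think of $G$ as a matrix-valued rescaled time. Directly from the definitions,
\begin{align}
P_G(rx,r^2t)&=r^2P_{G-\log r^2}(x,t)&&\text{for }0<r\le1,\label{EqScale}\\
|P_G(x)-P_{G'}(x)|&\le CN^{-2}|G-G'|\jx^2&&\text{for }G,G'\ge N/3,\label{EqLip}\\
P_{NI}(x)&=|z|^2-2m-\frac mN(|y|^2-2k)+O(N^{-2}).\label{EqScalar}
\end{align}

\begin{definition}
A set $\Sigma\subset\R^{n+1}$ is \emph{$(G,\eps)$-flat} if $|P_G(x)|\le\eps\jx^5$ for all $x\in\Sigma$.
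\end{definition}

The matrix $A$ solves the Riccati equation $A'=-A^2/(m|t|)$. This choice makes the first two terms on the right of \eqref{EqIdentity} cancel to leading order.

\begin{lemma}\label{LmIdentity}
The function $P=P_G$ satisfies
\begin{equation}\label{EqIdentity}
\square P=\frac{|Ay|^2}{m|t|}-2|\nu_y|^2-2\langle A\nu_y,\nu_y\rangle .
\end{equation}
Suppose also that $G\ge N/2$, with $N$ larger than a dimensional constant, and that $t\in[-1,-r^2]$. Wherever $|P|\le\frac74|t|$, $|\nabla P|\le r/2$ and $\jx\le N$, we have
\begin{equation}\label{EqError}
|\square P|\le C_r\Big(\frac{\jx^4}{N^3}+\frac{\jx}{N}\big(|P|+|\nabla P|\big)+|\nabla P|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{EqIdentity} is the difference of
\begin{align*}
\partial_tP&=\frac{|Ay|^2}{m|t|}+2m-2\tr A,\\
\tr_{\nu^\perp}D^2P&=2m+2|\nu_y|^2-2\tr A+2\langle A\nu_y,\nu_y\rangle .
\end{align*}
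For \eqref{EqError}, let $\sigma=\langle DP,\nu\rangle$. Since $DP=(2z,-2Ay)=\sigma\nu+\nabla P$,
\[
\sigma\nu_y=-2Ay-(\nabla P)_y,\qquad \sigma^2=4|z|^2+4|Ay|^2-|\nabla P|^2 .
\]
We have $0<A\le2m/N$ and $c_G(t)=(2m+O(1/N))|t|$. Thus $|z|^2=P+\langle Ay,y\rangle+c_G\ge|t|/8$. It follows that $\sigma^2\ge r^2/4$, and that
\[
\sigma^2=8m|t|+O\big(|P|+N^{-1}\jx^2+|\nabla P|^2\big).
\]
Consequently
\begin{align*}
\Big|2|\nu_y|^2-\frac{8|Ay|^2}{\sigma^2}\Big|&\le C_r\big(N^{-1}\jx|\nabla P|+|\nabla P|^2\big),\\
\Big|\frac{8|Ay|^2}{\sigma^2}-\frac{|Ay|^2}{m|t|}\Big|&\le C_rN^{-2}\jx^2\big(|P|+N^{-1}\jx^2+|\nabla P|^2\big),\\
\langle A\nu_y,\nu_y\rangle&\le C_r\big(N^{-3}\jx^2+|\nabla P|^2\big).
\end{align*}
Adding these and using $\jx\le N$ gives \eqref{EqError}.
\end{proof}

\section{Stability of nondegenerate singularities}\label{SStability}

We always keep the flatness $\eps$ above $N^{-11/4}$. The exponent is less than $3$, so that the first term in \eqref{EqError} is negligible. It is greater than $2$, so that the errors in $G$ accumulate sublinearly.

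\subsection{The barrier}

\begin{lemma}\label{LmBarrier}
There is $C_0=C_0(n)$ such that, for every $r\in(0,1)$, the following holds once $\eps$ is small in terms of $n$ and $r$. If $G\ge N/2$, $N^{-11/4}\le\eps$, and $\bM_{-1}$ is $(G,\eps)$-flat, then
\begin{equation}\label{EqBarrier}
|P_G(x,t)|\le C_0\,\eps\,|t|^{-5/4}\jx^5\qquad\text{for }x\in\bM_t,\ -1\le t\le-r^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $K=5n+15$, $C_0=e^K$, and
\[
\psi=\eps\,e^{K(t+1)}|t|^{-5/4}\jx^5 .
\]
Since $\tr_{\nu^\perp}D^2\jx^5\le K\jx^3$, we have $\square\psi\ge\frac54\psi/|t|$. We apply Lemma \ref{LmMP} to $\pm P-\psi$, where $P=P_G$. These functions are negative for large $|x|$. So it suffices to show that $|\square P|<\frac54\psi/|t|$ wherever
\[
|P|=\psi\qquad\text{and}\qquad|\nabla P|=|\nabla\psi|\le5\psi/\jx .
\]
Below, $o(1)$ tends to zero with $\eps$, for fixed $r$. Note that $N^{-1}\le\eps^{1/3}$ and $\eps\jx^5\le\psi\le C_r\eps\jx^5$.

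\emph{Case 1: $\psi\ge\frac74|t|$.} Then $\psi\ge r^2$, so
\[
N^{-2}\jx^2\le\eps^{2/3}(\psi/\eps)^{2/5}=o(1)\psi .
\]
Identity \eqref{EqIdentity} and $|\nu_y|\le1$ give
\[
|\square P|\le2+o(1)\psi\le\big(\tfrac87+o(1)\big)\psi/|t| .
\]
This is enough, because $\frac87<\frac54$.

\emph{Case 2: $\psi<\frac74|t|$.} Then $\jx\le(2/\eps)^{1/5}$. Hence $\jx/N=o(1)$ and $|\nabla P|\le C_r\eps\jx^4=o(1)$, so \eqref{EqError} applies. Moreover, $N^{-3}\jx^4\le\eps^{1/11}\psi$ and $|P|+|\nabla P|\le6\psi$. Therefore $|\square P|=o(1)\psi$.
\end{proof}

Rescaling gains more than the barrier loses. Put $T=-\log r^2$. For $|x|\ge1/r$ we have $\langle rx\rangle\le\sqrt2\,r|x|$, so \eqref{EqScale} and \eqref{EqBarrier} give
\begin{equation}\label{EqFar}
|P_{G+T}(x)|\le Cr^{1/2}\eps\jx^5\qquad\text{on }\big(r^{-1}\bM_{-r^2}\big)\setminus B_{1/r}.
\end{equation}

\subsection{Centering the flow}

\begin{proposition}[Improvement of flatness]\label{PropCentering}
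There are $r\in(0,\frac12)$ and $\delta_1>0$, depending only on $n$, such that the following holds for all $N$ large in terms of $n$ and $\Lambda$. Let $\bM$ be a single-sheeted flow with area ratios at most $\Lambda$. Suppose that $\bM_{-1}$ is $(G,\eps)$-flat, where
\[
N/2\le G\le2N,\qquad N^{-11/4}\le\eps\le\delta_1/N .
\]
Put $T=-\log r^2$. Then there are a rotation $Q$, a number $\lambda$, a vector $\xi$ and a positive definite matrix $G'$, with
\begin{equation}\label{EqParameters}
|Q-I|+|\lambda-1|\le C\eps,\qquad|\xi|\le CN\eps,\qquad|G'-G-T|\le CN^2\eps,
\end{equation}
such that the flow $\bM'$ defined by
\[
\bM_{-r^2+r^2\lambda^2(t+1)}=rQ(\lambda\bM'_t+\xi)
\]
is single-sheeted and $\bM'_{-1}$ is $(G',\eps/2)$-flat.
\end{proposition}

\begin{proof}
We choose $r$ and $\delta_1$ below, in terms of $n$ alone. It suffices to take any sequence of data as in the statement with $N\to\infty$, and to prove the conclusion along a subsequence. We omit the index. Note that $\eps\to0$.

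\emph{Step 1: the linear limit.} For each fixed $t<0$, Lemma \ref{LmBarrier} eventually gives \eqref{EqBarrier} on $[-1,t]$. Also $P_G\to|z|^2-2m|t|$ locally smoothly. By Lemma \ref{LmSmooth}, the flows converge locally smoothly to $\cC_t$ for $-1<t<0$. In particular, $P_G$ and $\nabla P_G$ tend to zero locally uniformly along the flows.

Let $w$ be the restriction of $P_G/\eps$ to the flow. It is locally bounded by \eqref{EqBarrier}. Divide \eqref{EqError} by $\eps$ and use $N^{-3}/\eps\to0$. On compact sets this gives
\[
|(\partial_t-\Delta_{\bM_t})w|\le o(1)\big(1+|\nabla w|\big).
\]
Thus $(\partial_t-\Delta_{\bM_t})w=\langle X,\nabla w\rangle+g$, where $X,g\to0$ locally uniformly. By the interior $W^{2,p}$ estimates for linear parabolic equations, a subsequence of $w$ converges locally uniformly to a solution $v$ of \eqref{EqHeat}. By \eqref{EqBarrier}, $|v|\le C_0|t|^{-5/4}\jx^5$.

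\emph{Step 2: a better quadric.} Apply Lemma \ref{LmTaylor} to $v/C_0$ to approximate $v(\cdot,-r^2)$ by a polynomial $q$. Set $\hat q(x)=r^{-2}q(rx)$. Far enough along the sequence,
\begin{equation}\label{EqBetter}
|P_{G+T}(x)-\eps\hat q(x)|\le Cr^{1/n}\eps\jx^5\qquad\text{on }r^{-1}\bM_{-r^2}.
\end{equation}
For $|x|\le1/r$, this follows from Lemma \ref{LmTaylor}, the convergence $w\to v$, and \eqref{EqScale}. For $|x|\ge1/r$, it follows from \eqref{EqFar} and $|\hat q(x)|\le C|x|^2\le Cr^3|x|^5$, since $n\ge2$. The constant in \eqref{EqBetter} depends only on $n$. We now fix $r$ so that $Cr^{1/n}\le\frac18$. Then $\hat q$ has the form \eqref{EqPoly}, with coefficients bounded in terms of $n$.

\emph{Step 3: recentering.} Apply Lemma \ref{LmSquare} to $P_{G+T}-\eps\hat q$. It gives $Q,\lambda,\xi,G'$ satisfying \eqref{EqParameters}, with $|\xi_z|\le C\eps$. If $x\in\bM'_{-1}$, then $Q(\lambda x+\xi)\in r^{-1}\bM_{-r^2}$. So \eqref{EqBetter} and \eqref{EqSquare} give
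\[
\lambda^2|P_{G'}(x)|\le\frac\eps8\langle\lambda x+\xi\rangle^5+C\frac\eps N\jx^2 .
\]
Here $\langle\lambda x+\xi\rangle\le(1+C\delta_1)\jx$. For $\delta_1$ small and $N$ large, it follows that $\bM'_{-1}$ is $(G',\eps/2)$-flat.

Finally, $Q\to I$, $\lambda\to1$ and $\xi_z\to0$, while $\xi_y$ stays bounded. The cylinder is invariant under translation in $y$. So Step 1 shows that $\bM'_t\to\cC_t$ locally smoothly, uniformly for $t\in[-1,-\frac12]$. Hence $\bM'$ is eventually single-sheeted.
\end{proof}

\subsection{The stability theorem}

\begin{proof}[Proof of Theorem \ref{ThmCriterion}]
Let $r,T,\delta_1$ be as in Proposition \ref{PropCentering}. We choose $\delta\le\delta_1/2$ small, and then $N_0$ large. By \eqref{EqScalar}, $\bM_{-1}$ is $(NI,2\delta/N)$-flat. For $j\ge0$ put
\[
n_j=N+jT,\qquad\eps_j=\max\big\{2^{1-j}\delta/N,\ n_j^{-11/4}\big\},\qquad\eta_j=n_j\eps_j .
\]
Then $\eps_{j+1}\ge\eps_j/2$. The sequence $\eta_j$ is nonincreasing, starts at $2\delta$, and equals $n_j^{-7/4}$ for large $j$. Summing the two terms in $\eps_j$ separately gives
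\begin{equation}\label{EqSums}
\sum_{i\ge j}\eps_i\le C\eta_j,\qquad\sum_{i<j}n_i^2\eps_i\le C\delta N+Cn_j^{1/4}.
\end{equation}

\emph{The iteration.} Start from $\bM^0=\bM$ and $G_0=NI$. Apply Proposition \ref{PropCentering} repeatedly, with $(n_j,\eps_j)$ in place of $(N,\eps)$. This produces single-sheeted flows $\bM^j$ such that $\bM^j_{-1}$ is $(G_j,\eps_j)$-flat. The process never stops, because \eqref{EqParameters} and \eqref{EqSums} give, at each stage,
\begin{equation}\label{EqG}
|G_j-n_j|\le C\delta N+Cn_j^{1/4}\le n_j/2 .
\end{equation}

\emph{The singular point.} Composing the changes of coordinates, we have
\[
\bM_{t_j+s_j^2(t+1)}=x_j+s_jQ_j\bM^j_t,
\]
where $(t_0,s_0,x_0,Q_0)=(-1,1,0,I)$ and
\begin{gather*}
t_{j+1}=t_j+(1-r^2)s_j^2,\qquad s_{j+1}=rs_j(1+O(\eps_j)),\\
|x_{j+1}-x_j|\le Cs_j\eta_j,\qquad|Q_{j+1}-Q_j|\le C\eps_j .
\end{gather*}
By \eqref{EqSums}, $s_i=r^{i-j}s_j(1+O(\eta_j))$ for $i\ge j$. Hence $x_j,t_j,Q_j$ converge to limits $x_*,t_*,Q_*$, and
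\begin{equation}\label{EqLimits}
\frac{|x_*-x_j|}{s_j}+\Big|\frac{t_*-t_j}{s_j^2}-1\Big|+|Q_*-Q_j|\le C\eta_j .
\end{equation}
We take $\delta$ so small that the right side is less than $r^2/8$. The case $j=0$ shows that $(x_*,t_*)\in B_1\times(-1,1)$.

\emph{Nondegeneracy.} From now on constants may depend on $N$. Let
\[
M_\tau=e^{\tau/2}Q_*^{-1}(\bM_{t_*-e^{-\tau}}-x_*).
\]
The intervals $\{t_j+s_j^2(t+1):-\frac12\le t\le-\frac{r^2}4\}$ overlap consecutively and cover $[-\frac12,t_*)$. So for large $\tau$ we can write $t_*-e^{-\tau}=t_j+s_j^2(t+1)$ with $t\in[-\frac12,-\frac{r^2}4]$. By \eqref{EqLimits}, $e^{-\tau}=s_j^2(|t|+O(\eta_j))$. Therefore $n_j=\tau+O(1)$ and $\eta_j=O(\tau^{-7/4})$. Using \eqref{EqLimits} again,
\[
M_\tau=\Phi\big(|t|^{-1/2}\bM^j_t\big)
\]
for a similarity $\Phi$ with $|\Phi(x)-x|\le C\tau^{-7/4}\jx$.

By Lemmas \ref{LmBarrier} and \ref{LmSmooth}, the flows $\bM^j$ converge locally smoothly to the shrinking cylinder for $-1<t<0$. Thus $M_\tau\to\cC_{n,k}$ locally smoothly, with multiplicity one.

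By Lemma \ref{LmBarrier}, applied with $r/2$, and by \eqref{EqScale}, the set $|t|^{-1/2}\bM^j_t$ is $(G_j-\log|t|,C\tau^{-11/4})$-flat. By \eqref{EqG}, $G_j-\log|t|=\tau I+O(\tau^{1/4})$. Replacing this matrix by $\tau I$ changes $P$ by $O(\tau^{-7/4}\jx^2)$, by \eqref{EqLip}. Composing with $\Phi$ causes an error of the same order. With \eqref{EqScalar}, we conclude that on $M_\tau$
\[
\Big||z|^2-2m-\frac m\tau(|y|^2-2k)\Big|\le C\tau^{-7/4}\jx^2+C\tau^{-11/4}\jx^5 .
\]
This implies \eqref{EqND}.
\end{proof}

It remains to show that a nondegenerate singularity meets the criterion at some scale. The barrier supplies the control away from compact sets.

\begin{proof}[Proof of Theorem \ref{ThmStability}]
Rotate so that the rescaled flow $M_\tau$ at $(0,0)$ satisfies \eqref{EqND}. Define
\[
\eps(\tau)=\max\Big\{\tau^{-11/4},\ \sup_{x\in M_\tau}\frac{|P_{\tau I}(x)|}{\jx^5}\Big\}.
\]
Since $|P_{\tau I}|\le C\jx^2$ and $M_\tau\to\cC_{n,k}$ locally, $\eps(\tau)\to0$.

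Fix $r$ so that $Cr^{1/2}\le\frac12$ in \eqref{EqFar}, and let $T=-\log r^2$. For large $\tau$, apply \eqref{EqFar} to the flow $t\mapsto e^{\tau/2}\bM_{e^{-\tau}t}$, with $N=\tau$ and $G=\tau I$. This gives
\[
|P_{(\tau+T)I}|\le\tfrac12\eps(\tau)\jx^5\qquad\text{on }M_{\tau+T}\setminus B_{1/r}.
\]
On $M_{\tau+T}\cap B_{1/r}$, the same function is $o(1/\tau)$ by \eqref{EqND} and \eqref{EqScalar}. Hence
\[
\eps(\tau+T)\le\tfrac12\eps(\tau)+o(1/\tau),
\]
and so $\tau\eps(\tau)\to0$ along $\tau=jT$.

By (F1), one constant $\Lambda$ bounds the area ratios of all flows starting from sufficiently $C^2$-small graphs over $\bM_{-1}$. Take $\delta,N_0$ from Theorem \ref{ThmCriterion}. Choose $N=jT\ge N_0$ so large that
\begin{enumerate}
\item $B_{e^{-N/2}}\times(-e^{-N},e^{-N})\subset U$;
\item $M_N$ satisfies \eqref{EqCriterion} with $\delta/2$ in place of $\delta$;
\item for the flow $t\mapsto e^{N/2}\bM_{e^{-N}t}$, the ratio in \eqref{EqSheet} lies in $[\frac34,\frac54]$.
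\end{enumerate}
The original flow is smooth and compact on the time interval $[-1,-e^{-N}/2]$. If $\eps_0$ is small, continuous dependence on the initial hypersurface shows that the perturbed flow $\widetilde\bM$ is classical on this interval, and as $C^1$-close to $\bM$ as we wish. Then $t\mapsto e^{N/2}\widetilde\bM_{e^{-N}t}$ is single-sheeted and satisfies \eqref{EqCriterion}. By Theorem \ref{ThmCriterion} and (1), $\widetilde\bM$ has a nondegenerate singularity modeled by $\cC_{n,k}$ in $U$.
\end{proof}

\appendix
\section{Transformation of quadrics}\label{SApp}

\begin{lemma}[Completing the square]\label{LmSquare}
Let $q$ have the form \eqref{EqPoly}, with coefficients bounded by $K$. There are $\delta_1,C>0$, depending on $n$ and $K$, with the following property. Suppose that $N\ge C$, $N/2\le G\le3N$ and $0<\eps\le\delta_1/N$. Then there are a rotation $Q$, a number $\lambda$, a vector $\xi=(\xi_z,\xi_y)$ and a positive definite matrix $G'$, with
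\[
|Q-I|+|\lambda-1|+|\xi_z|\le C\eps,\qquad|\xi_y|\le CN\eps,\qquad|G'-G|\le CN^2\eps,
\]
such that for all $x\in\R^{n+1}$
\begin{equation}\label{EqSquare}
\big|(P_G-\eps q)\big(Q(\lambda x+\xi)\big)-\lambda^2P_{G'}(x)\big|\le C\frac\eps N\jx^2 .
\end{equation}
\end{lemma}

\begin{proof}
Constants here depend on $n$ and $K$. Write $c_G=c_G(-1)$, and put $B=mG^{-1}+\eps S$. For $\delta_1$ small, $\frac m{4N}\le B\le\frac{3m}N$. So $G'=mB^{-1}$ satisfies $G'\ge N/3$ and $|G'-G|\le CN^2\eps$. The function $F=P_G-\eps q$ is
\[
F(x)=|z|^2-\eps\langle Ey,z\rangle-\langle By,y\rangle-\eps\langle\beta,z\rangle-\eps\langle b,y\rangle-c_G-\eps\alpha .
\]

Let $Q=e^{\eps J}$, where $J(z,y)=\frac12(Ey,-E^{\mathsf T}z)$ is skew-symmetric. Composing with $Q$ adds $\eps\langle Ey,z\rangle$ to the term $|z|^2$, which cancels the mixed term. All other changes are $O((\eps^2+\eps|B|)\jx^2)=O(\eps N^{-1}\jx^2)$.

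Let $\xi=\frac\eps2(\beta,-B^{-1}b)$. Then $|\xi_z|\le C\eps$ and $|\xi_y|\le CN\eps\le1$. Translating by $\xi$ removes the linear terms:
\[
F(Q(x+\xi))=|z|^2-\langle By,y\rangle-c'+O(\eps N^{-1}\jx^2),
\]
where
\[
c'=c_G+\eps\alpha+|\xi_z|^2-\langle B\xi_y,\xi_y\rangle=c_G+O(\eps).
\]

Finally, $c_{G'}=c_G+O(\eps)$ by \eqref{EqLip} at $x=0$, and $c_{G'}\ge m$ for large $N$. Hence $\lambda=(c'/c_{G'})^{1/2}=1+O(\eps)$. Replacing $x$ by $\lambda x$ gives \eqref{EqSquare}.
\end{proof}

\end{document}
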